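# A short proof that incrementally stable time-delay systems have spline symbolic models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pola, Pepe, Di Benedetto and Tabuada showed that a sampled, incrementally stable time-delay system is approximately bisimilar to a finite system whose states are quantized linear splines. We give a half-page, self-contained proof with the same precision inequality. It rests on one observation: after two delay intervals, every solution has a Lipschitz derivative, whatever its initial segment. The proof needs no differentiability of the vector field, no induction over reachable states and no theorem on splines. It also repairs a gap in the original argument. A linear example shows that one reading of the original statement needs the repair.

## 1. Setting and known results

We follow [1], and cite its arXiv version. Vectors carry the maximum norm $|\cdot|$ and functions the supremum norm $\|\cdot\|$.

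### The system

Consider
$$\dot x(t)=f(x_t,u(t-r)),\qquad x_t(s)=x(t+s)\quad(-\Delta\le s\le 0),$$
with $\Delta>0$ and $f(0,0)=0$. Inputs take values in a box $U\subset\mathbb R^m$ containing $0$. The state space is a set $\mathcal X\subset C([-\Delta,0];X)$, with $X\subset\mathbb R^n$ bounded. It contains $0$ and the initial segment $\xi_0$. As in [1], solutions exist for all $t\ge0$ and their segments lie in $\mathcal X$. (The remark in Section 4 treats a non-invariant $X$.)

The system is *incrementally input-to-state stable* ($\delta$-ISS) if there are $\beta\in\mathcal{KL}$ and $\gamma\in\mathcal K$ such that any two solutions $x,\tilde x$, with inputs $u,\tilde u$, satisfy
$$\|x_t-\tilde x_t\|\le\beta(\|x_0-\tilde x_0\|,t)+\gamma(\|u-\tilde u\|)\qquad(t\ge0).$$

Fix a sampling time $\tau$. Let $F(\phi,u)$ be the segment $x_\tau$ reached from $\phi$ under the constant input $u$. Then $\delta$-ISS gives
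$$\|F(\phi,u)-F(q,v)\|\le\beta(\|\phi-q\|,\tau)+\gamma(|u-v|).\tag{1}$$
The sampled system $T_\tau$ has states $\mathcal X$, initial state $\xi_0$ and transitions $\phi\xrightarrow{u}F(\phi,u)$. Let $R$ be its set of reachable states, including $\xi_0$.

Two transition systems with states in $\mathcal X$ are *$\varepsilon$-bisimilar* [2] if some relation between their states has the following properties:

- The initial states are related.
- Related states are at distance at most $\varepsilon$.
- From related states, each transition of either system is matched by a transition of the other, with related targets.

### The finite models

The labels form a finite set $V\subset U$ such that every point of $U$ is within $\lambda$ of $V$.

Given $N\in\mathbb N$ and $\theta>0$, place $N+2$ equally spaced knots in $[-\Delta,0]$, with spacing $h=\Delta/(N+1)$. For $y\in\mathcal X$, replace the value at each knot by a point of $X\cap2\theta\mathbb Z^n$ within distance $\theta$, and interpolate linearly. This defines the rounding map $\psi=\psi_{N,\theta}:\mathcal X\to\mathcal X$. Its range is finite because $X$ is bounded.

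Like [1], we take it as part of the setting that $V$ and $\psi$ have these properties. In [1], $V=U\cap2\lambda\mathbb Z^m$. The properties then hold, for instance, when $\mathcal X=C([-\Delta,0];X)$ and $U,X$ are boxes with corners on their lattices.

There are two kinds of model. Both have labels $V$ and initial state $\psi(\xi_0)$.

- $T_{\rm alg}$ has the transitions $q\xrightarrow{v}\psi(F(q,v))$, and its states are those reachable from $\psi(\xi_0)$. It is the output of Algorithm 1 of [1], which terminates because $\psi(\mathcal X)$ is finite.
- Given a tolerance $\Lambda$ and a set $Q\subset\psi(\mathcal X)$ containing $\psi(\xi_0)$, the model $T(Q)$ has states $Q$. It has a transition $q\xrightarrow{v}p$ whenever $\|p-F(q,v)\|\le\Lambda$.

Call a model *total* if every state has a successor under every label.

### The theorem of [1]

Let $B_X$ and $B_U$ be the suprema of the norm on $X$ and $U$. On $C([-\Delta,0];X)\times U$, let $\kappa$ be the Lipschitz constant of $f$, and let $B_J$ be the supremum of the norm of its Fréchet differential. Put
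$$M=(\beta(B_X,0)+\gamma(B_U)+B_U)\,\kappa B_J,\qquad \Lambda(N,\theta,M)=\frac{Mh^2}{8}+(N+2)\theta.\tag{2}$$
The hypotheses of [1] are:

- **(A.1–2)** The system is $\delta$-ISS, and $X,U$ are bounded.
- **(A.3–4)** The map $f$ is Fréchet differentiable, with differential bounded on bounded sets.
- **(A.5)** The segment $\xi_0$ is $C^1$ and piecewise twice differentiable, with $\|\xi_0''\|<M$. Also $\tau>2\Delta$, and for some $B_X^0$,
$$\|\xi_0\|\le B_X^0\le B_X,\qquad \beta(B_X^0,0)+\gamma(B_U)\le B_X,\qquad \beta(B_X^0,\tau)+\gamma(B_U)\le B_X^0 .$$

The main result, [1, Theorem 5.6], says that $T_\tau$ is $\varepsilon$-bisimilar to the symbolic model whenever $\Lambda=\Lambda(N,\theta,M)$ satisfies
$$\beta(\varepsilon,\tau)+\gamma(\lambda)+\Lambda\le\varepsilon.\tag{3}$$

The symbolic model is defined there as $T(\psi(R))$, and the same name is given to $T_{\rm alg}$. The rounding map is not uniquely specified: it may be $\psi_{N',\theta'}$ for any pair with $\Lambda(N',\theta',M)\le\Lambda$. We call these maps *admissible*. The obvious choice is $\psi_{N,\theta}$.

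### Previous proofs

The proof in [1] has four parts.

1. Norm bounds and second-derivative bounds are propagated through $R$, using $\delta$-ISS and the chain rule in function space (Lemma 7.2).
2. A spline error theorem [3, Theorem 2.6] is combined with a term-by-term estimate in the spline basis (Lemma 7.1).
3. These give a "countable approximation" of $R$ (Proposition 5.3).
4. The triangle-inequality argument of Pola, Girard and Tabuada [4] gives the bisimulation (Theorem 5.2).

Later work adapts the spline scheme to time-varying delays [5] and to feedback refinement relations [6]. Borri, Pola and Di Benedetto [7] approximate Lipschitz disturbance signals by splines. Their rounding term has no factor $N+2$, but their error is only of first order in $h$.

Girard [8] constructs finite abstractions of incrementally stable infinite-dimensional systems without discretizing the state space; see also [9]. That approach proves the existence of a different finite model, and does not give the statement about spline models under (3). I know of no earlier simplification of the proof of that statement.

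## 2. What is new

**A shorter proof.** Part 1 above is replaced by one line, inequality (4), which holds for every initial segment. No property therefore has to be propagated through $R$. Parts 2 and 3 are replaced by a few lines of one-variable calculus. Part 4 is kept.

**Weaker hypotheses.** Assumptions (A.3), (A.4) and the inequalities involving $B_X^0$ are not needed. Nonsmooth terms such as saturations are thus allowed, with the same second-order error. The term $(N+2)\theta$ improves to $\theta$.

**A correction.** The proof of [1, Theorem 5.2] deduces that $T(\psi(R))$ is total from the assertion that $F(q,v)\in R$ for every symbolic state $q$. But a rounded state need not be reachable, and the assertion can fail. We prove the theorem:

- for $T_{\rm alg}$, with every admissible $\psi$;
- for $T(\psi(R))$ whenever it is total, which we show is the case for every sufficiently fine admissible $\psi$.

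For $T(\psi(R))$ with an arbitrary admissible $\psi$, the statement is false (Section 5).

The tools are classical. Solutions of retarded equations are well known to gain regularity with each delay interval [10], and Step 2 below is the textbook estimate for a chord. The contribution is to use this smoothing in Lipschitz form, on all of $\mathcal X$, in place of the analysis of the reachable set.

## 3. The theorem and its proof

**Theorem 1.** *Assume (1) and $\tau\ge2\Delta$. Suppose that on $\mathcal X\times U$ we have $|f|\le L$ and $f$ is $K$-Lipschitz in its first argument. Let $M\ge KL$ be any number such that $\xi_0$ has an $M$-Lipschitz derivative. Put*
$$\psi=\psi_{N,\theta},\qquad \eta=\frac{Mh^2}{8}+\theta,$$
*and let $\Lambda\ge\eta$ satisfy (3). Then $T_\tau$ is $\varepsilon$-bisimilar to $T_{\rm alg}$ and to every total model $T(Q)$. The model $T(\psi(\mathcal X))$ is always total, and $T(\psi(R))$ is total if $\eta+\beta(\eta,\tau)\le\Lambda$.*

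**Proof.**

*Step 1: every segment $F(\phi,u)$ has an $M$-Lipschitz derivative.*

Let $x$ be the solution from $\phi$ with constant input $u$. Since $\dot x(t)=f(x_t,u)$, it is $C^1$ and $L$-Lipschitz on $[0,\tau]$. For $s,t\in[\tau-\Delta,\tau]$, the segments $x_s$ and $x_t$ involve only nonnegative times, because $\tau\ge2\Delta$. Hence
$$|\dot x(t)-\dot x(s)|\le K\|x_t-x_s\|\le KL\,|t-s|.\tag{4}$$

*Step 2: if $y\in\mathcal X$ has an $M$-Lipschitz derivative, then $\|y-\psi(y)\|\le\eta$.*

Between two adjacent knots, let $g$ be one coordinate of $y$ minus its chord. Since $g$ vanishes at both knots, $|g|$ has a maximum at an interior point $t$. There $g'(t)=0$, so $|g'(s)|\le M|s-t|$. Integrating from $t$ to the nearer knot gives
$$|g(t)|\le \tfrac12M(h/2)^2=Mh^2/8 .$$
Rounding moves both ends of the chord by at most $\theta$, and so moves the whole chord by at most $\theta$.

*Step 3: totality.*

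By Steps 1 and 2, $\psi$ moves $\xi_0$ and every segment $F(\phi,u)$ by at most $\eta\le\Lambda$. So $q\xrightarrow{v}\psi(F(q,v))$ is always a transition of $T(\psi(\mathcal X))$. That model is therefore total. The model $T_{\rm alg}$ is total by definition, and we have just seen that its transitions respect the tolerance $\Lambda$.

Now let $q=\psi(\phi)$ with $\phi\in R$, so that $\|q-\phi\|\le\eta$. The state $p=\psi(F(\phi,v))$ lies in $\psi(R)$, and (1) gives $\|p-F(q,v)\|\le\eta+\beta(\eta,\tau)$. This proves the claim about $T(\psi(R))$.

*Step 4: bisimulation, as in [4].*

Take $T_{\rm alg}$ or a total $T(Q)$. Relate $\phi\in\mathcal X$ to a state $q$ when $\|\phi-q\|\le\varepsilon$. The initial states are related, since $\eta\le\varepsilon$. If $\phi$ and $q$ are related, $|u-v|\le\lambda$ and $q\xrightarrow{v}p$, then (1) and (3) give
$$\|F(\phi,u)-p\|\le\|F(\phi,u)-F(q,v)\|+\Lambda\le\beta(\varepsilon,\tau)+\gamma(\lambda)+\Lambda\le\varepsilon .$$
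To match a transition of $T_\tau$ with label $u$, choose $v\in V$ within $\lambda$ of $u$ and use totality. To match a transition of the model with label $v$, take $u=v$. ∎

Every precision $\varepsilon>0$ is attainable. Choose $\tau\ge2\Delta$ with $\beta(\varepsilon,\tau)<\varepsilon$, and then take $\lambda$, $h$ and $\theta$ small.

## 4. The original statement, with its constants

**Corollary 2** ([1, Theorem 5.6]). *Assume (A.1–5). Let $M$ and $\Lambda=\Lambda(N,\theta,M)$ be as in (2), and assume (3).*

1. *For every admissible $\psi$, the system $T_\tau$ is $\varepsilon$-bisimilar to $T_{\rm alg}$ and to $T(\psi(\mathcal X))$.*
2. *For every admissible $\psi$ such that $T(\psi(R))$ is total, $T_\tau$ is $\varepsilon$-bisimilar to $T(\psi(R))$. This includes all sufficiently fine admissible $\psi$. It includes $\psi_{N,\theta}$ itself if $\beta(Mh^2/8+\theta,\tau)\le(N+1)\theta$.*

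**Proof.** We check the hypotheses of Theorem 1.

The $\delta$-ISS inequality at $t=0$ gives $\|\phi\|\le\beta(B_X,0)$ on $\mathcal X$. Since $f(0,0)=0$, we may take $L=\kappa(\beta(B_X,0)+B_U)$.

For convex $X$, the mean value inequality allows $K=B_J$. The same value serves for any $X$, because $K$ is needed only for the resulting bound in (4). Indeed, the path $t\mapsto x_t$ is $L$-Lipschitz on $[\tau-\Delta,\tau]$. So each coordinate of the continuous function $t\mapsto f(x_t,u)$ has all its Dini derivatives in $[-B_JL,B_JL]$, and is therefore $B_JL$-Lipschitz.

Thus $KL\le M$, and $\xi_0'$ is $M$-Lipschitz by (A.5). For an admissible map $\psi_{N',\theta'}$ with knot spacing $h'$,
$$\eta=Mh'^2/8+\theta'\le\Lambda(N',\theta',M)\le\Lambda .$$
So Theorem 1 applies.

Finally, $\eta+\beta(\eta,\tau)\le\Lambda$ for all small $\eta$. Admissible maps with small $\eta$ are obtained by taking $N'$ large and then $\theta'$ small. For $\psi_{N,\theta}$ we have $\Lambda-\eta=(N+1)\theta$, which gives the last assertion. ∎

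**Remark (non-invariant $X$).** One may instead read $X=[-B_X,B_X]^n$ as a bounding box that some solutions leave, with $\delta$-ISS valid for all $X$-valued initial segments. In that case take $\mathcal X=\{\phi:\|\phi\|\le B_X^0\}$. By (A.5), solutions from $\mathcal X$ stay in $X$, where the bounds $L$ and $K$ hold, and $F(\mathcal X\times U)\subset\mathcal X$.

Round each coordinate toward zero, so that $\psi(\mathcal X)\subset\mathcal X$. The rounding error is then at most $2\theta\le(N+2)\theta$. The same proof applies with $\eta=Mh^2/8+2\theta$, under the same inequality (3).

## 5. Why the qualifications are needed

These examples are not used in the proof.

### The model $T(\psi(R))$ can block

Take $\Delta=10^{-3}$, $\tau=1$, $U=[-1,1]$, $X=[-1,1]\times[-300,300]$ and $\mathcal X=C([-\Delta,0];X)$. Let
$$f(\phi,u)=\bigl(-\phi_1(0),\ 30\phi_1(0)-\phi_2(0)\bigr),\qquad \xi_0\equiv(2/3,\,0).$$
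The solution with $x(0)=(a,b)$ is $x(t)=e^{-t}(a,\ b+30at)$, so $X$ is invariant. Since $te^{-t/2}\le1$ and first coordinates differ by at most $2$, the system is $\delta$-ISS with
$$\beta(s,t)=e^{(\Delta-t)/2}\bigl(s+30\min\{s,2\}\bigr),\qquad\gamma(s)=s .$$

Here $B_X=300$, $B_U=1$ and $\kappa=B_J=31$, so $M<4\cdot10^5$. Also $\beta(150,0)<211$ and $\beta(150,1)<140$. Hence (A.1–5) hold with $B_X^0=150$.

Take $N=1$ and $\theta=\lambda=1/2$. Then $\Lambda<2$, and (3) holds with $\varepsilon=150$. The map $\psi=\psi_{N,\theta}$ rounds to $\mathbb Z^2$, so the initial state is $q_0\equiv(1,0)$.

For every label $v$, the second coordinate of $F(q_0,v)(0)$ is $30/e>11$. Along the true solution, the second coordinate is $20te^{-t}\le20/e<7.5$. Every element of $\psi(R)$ therefore has second coordinate at most $7$, and lies at distance more than $4>\Lambda$ from $F(q_0,v)$.

So $q_0$ has no successor in $T(\psi(R))$, and this model is not bisimilar to $T_\tau$ at any precision. By Corollary 2, $T_{\rm alg}$ with the same parameters is $\varepsilon$-bisimilar to $T_\tau$.

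### The labels must be $\lambda$-dense

The proof in [1] uses the $\lambda$-density of $U\cap2\lambda\mathbb Z^m$ in $U$. This can fail near the boundary of $U$, and it cannot be dispensed with.

Take $\dot x=-x+u$ with $X=[-10,10]$, $U=[0,1.9]$, $\xi_0=0$, $\Delta=10^{-3}$ and $\tau=10$. Then (A.1–5) hold with $\beta(s,t)=se^{\Delta-t}$, $\gamma(s)=s$ and $B_X^0=3$. Inequality (3) holds for $\lambda=1$, $\Lambda\le0.1$ and $\varepsilon=1.2$.

The only lattice label is $0$. Every successor of the model's initial state thus has norm at most $0.1$, while $\|F(0,1.9)\|>1.8$. So the systems are not $\varepsilon$-bisimilar.

For any box $U$, the coordinatewise projection of $2\lambda\mathbb Z^m$ onto $U$ is finite and $\lambda$-dense, and can serve as $V$.
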